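\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\delta}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}

\title[Convergence of Birkhoff attractors]{Convergence of Birkhoff attractors of twist maps in the conservative limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an exact area-preserving twist map $f$ of $\T\times\R$, let $B_{a,c}$ be the Birkhoff attractor of the dissipative map
\[
\chi_{a,c}\circ f,\qquad \chi_{a,c}(x,p)=(x,\,c+a(p-c)),\quad 0<a<1.
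\]
We prove that, once a generic potential is added to $f$, the sets $B_{a,c}$ converge in the Hausdorff distance as $a\to1_-$, for all but countably many $c$ in the range spanned by the invariant circles. The limit is either an invariant circle or a whole closed Birkhoff zone of instability, with all its elliptic islands. We obtain the corresponding result for convex billiards. We also construct a $C^\infty$ twist map whose Birkhoff attractors have no limit.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Area-preserving twist maps of the annulus $\A=\T\times\R$, $\T=\R/\Z$, describe convex billiards, kicked rotors and many return maps in mechanics. Birkhoff showed that their essential invariant curves are Lipschitz graphs. The annuli left between these curves are the {\sf zones of instability}. The dynamics in such a zone is typically of mixed type: horseshoes and Aubry-Mather sets coexist with elliptic islands, and the islands are sealed off by invariant curves of their own.

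In 1932 Birkhoff \cite{Bi} added a small dissipation to a zone of instability. He found an invariant continuum of zero area which separates the annulus and has different rotation numbers on its two sides. It is now called the {\sf Birkhoff attractor}; see \cite{Ch,LC} for its theory and \cite{AHV} for an extension to every dimension. By compactness these continua have limit points when the dissipation is removed, and each limit point is invariant under the conservative map. This paper is about the resulting selection problem: {\it is the limit point unique, and which invariant set is it?}

We consider a $C^2$ generating function $S(x,X)$ on $\R^2$ under the following standing assumptions:
\begin{description}
\item[(H1)] \textbf{Periodicity} $S(x+1,X+1)=S(x,X)$.
\item[(H2)] \textbf{Twist} $\partial_1\partial_2S<0$.
\item[(H3)] \textbf{Surjectivity} The functions $\partial_1S(x,\cdot)$ and $\partial_2S(\cdot,X)$ map $\R$ onto $\R$.
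\end{description}
The relations
\[
F(x,p)=(X,P)\iff p=-\partial_1S(x,X),\quad P=\partial_2S(x,X)
\]
define the lift $F$ of an exact area-preserving diffeomorphism $f$ of $\A$. We call $f$ a {\sf twist map}. For a {\sf potential} $w\in C^2(\T)$, the function $S(x,X)+w(X)$ generates the twist map
\[
f_w=\big((x,p)\mapsto(x,p+w'(x))\big)\circ f .
\]

An {\sf invariant circle} is a continuous function $\gamma:\T\to\R$ whose graph is $f$-invariant, and we identify it with its graph. Its rotation number is $\rho(\gamma)$ and its {\sf mean} is $[\gamma]=\int_\T\gamma\,dx$. Let $\Sigma(f)\subset\R$ be the set of all these means. For $\gamma^-\le\gamma^+$ we write
\[
Z(\gamma^-,\gamma^+)=\{(x,p)\in\A:\gamma^-(x)\le p\le\gamma^+(x)\}.
\]
This closed set is a {\sf zone of instability} if $\gamma^-<\gamma^+$ are invariant circles and its interior contains no invariant circle.

The dissipative maps are
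\begin{equation}\label{eq:diss}
f_{a,c}=\chi_{a,c}\circ f,\qquad\chi_{a,c}(x,p)=(x,\,c+a(p-c)),\qquad 0<a<1,\ c\in\R.
\end{equation}
If $f_{a,c}$ has a compact invariant set separating the two ends of $\A$, then it has a smallest one (Lemma \ref{lem:att}). This is the Birkhoff attractor $B_{a,c}(f)$. All limits of sets below are taken in the Hausdorff distance.

\begin{thm}[Main 1]\label{thm:1}
Let $f$ be a twist map and $r\in\{2,3,\dots,\infty\}$. There is a residual set of $w\in C^r(\T)$ with the following properties. The invariant circles of $f_w$ are pairwise disjoint. Put $\Sigma=\Sigma(f_w)$ and let $\inf\Sigma<c<\sup\Sigma$. Then $B_{a,c}(f_w)$ exists for $a$ close to $1$, and:
\begin{enumerate}
\item If $c\notin\Sigma$, there is a unique zone of instability $Z(\gamma^-,\gamma^+)$ of $f_w$ with $[\gamma^-]<c<[\gamma^+]$, and
\[
\lim_{a\to1_-}B_{a,c}(f_w)=Z(\gamma^-,\gamma^+).
\]
\item If $c\in\Sigma$ is accumulated by $\Sigma$ from both sides, then $B_{a,c}(f_w)$ converges to the invariant circle of mean $c$.
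\end{enumerate}
These two cases leave out at most countably many values of $c$.
\end{thm}

In case (1) the attractors, which all have zero area, become dense in the whole zone. In particular they fill every elliptic island, although the conservative dynamics never enters an island from outside. The reason is the next result, which needs no genericity and allows any form of perturbation.

\begin{thm}[Main 2]\label{thm:2}
Let $f$ be a twist map. Let $g_n$ be homeomorphisms of $\A$, isotopic to the identity, which converge to $f$ uniformly on compact sets. Let $B_n$ be a $g_n$-invariant continuum whose complement has exactly two components, one at each end of $\A$. Suppose that $B_n$ converges to a compact set $K$. Then $f$ has invariant circles $\gamma_K^-\le\gamma_K^+$ such that
\[
\gamma_K^-\cup\gamma_K^+\subset K\subset Z(\gamma_K^-,\gamma_K^+).
\]
Every component of $Z(\gamma_K^-,\gamma_K^+)\setminus K$ is a periodic open disc whose rotation number is $\rho(\gamma_K^-)$ or $\rho(\gamma_K^+)$. If both numbers are irrational, then $K=Z(\gamma_K^-,\gamma_K^+)$.
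\end{thm}

Convergence can fail for an individual map.

\begin{thm}[Main 3]\label{thm:3}
There is a $C^\infty$ twist map $f$, preserving every circle $\T\times\{p\}$ with $|p|$ large, such that $B_{a,0}(f)$ has no limit as $a\to1_-$. There is also a compactly supported Hamiltonian diffeomorphism $\varphi$ of $\A$ such that the Birkhoff attractor of $\chi_{a,0}\circ\varphi$ has no limit.
\end{thm}

Earlier results on this limit concern parts of the attractor. Birkhoff \cite{Bi} and Le Calvez \cite{LC} showed that a weakly dissipative perturbation of a zone of instability has distinct upper and lower rotation numbers. Bernardi, Florio and Leguil \cite[Theorem F]{BFL} did so for dissipative billiards. These arguments control the outer envelopes of the attractor and do not say what lies between them. On the variational side, Davini, Fathi, Iturriaga and Zavidovique \cite{DFIZ} proved that solutions of discounted Hamilton-Jacobi equations converge, and Mar\`o and Sorrentino \cite{MS} studied the limits of discounted Mather sets.

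Arnaud, Humili\`ere and Viterbo \cite{AHV} showed that, for damped Tonelli flows, the Birkhoff attractor contains the graph of the differential of the discounted solution. They then took up the conservative limit of the attractor itself. They noted that it has Hausdorff limit points, and proved that for the pendulum the underlying generalized Lagrangian has no limit point in the spectral metric. This does not decide whether the sets converge. To our knowledge, Theorem \ref{thm:1} is the first identification of their limit for a zone of instability of a generic map.

The use of Birkhoff's graph theorem at the outer boundary of the limit (Proposition \ref{prop:outer}) follows \cite{Bi,LC,BFL}. Arguing with small crosscuts goes back to Cartwright and Littlewood \cite{CL}. The new steps are the exclusion of holes (Proposition \ref{prop:hole}), the barrier of Proposition \ref{prop:bar}, and the construction in Section \ref{s4}.

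For billiards, let $(s,p)\in\T\times(-1,1)$ be the arclength and the tangential component of the velocity. The dissipative billiard map of \cite{BFL} is $f_{a,0}$.

\begin{cor}[Dissipative billiards]\label{cor:bil}
Consider a $C^\infty$ convex table with positive curvature. Assume that its billiard map has no invariant circle of rational rotation number in $\T\times(-1,1)$. Then the zero section lies in the interior of a zone of instability $Z$, and $B_{a,0}\to Z$ as $a\to1_-$.
\end{cor}

The hypothesis holds for generic tables; see \cite{DKP}.

\begin{rmk}
For $f(x,p)=(x+p,p)$ the maps \eqref{eq:diss} built from $f_w$ are dissipative standard maps. If $w$ is small and smooth, KAM theory gives an invariant circle together with its integer translates. Then every $c\in\R$ satisfies $\inf\Sigma<c<\sup\Sigma$.

We do not treat unbounded zones of instability. For the countably many values of $c$ left out in Theorem \ref{thm:1}, the proof shows that each limit point is the circle of mean $c$, or its union with one or both adjacent zones. We do not decide between these possibilities.
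\end{rmk}

\subsection{Organization of the article}
Section \ref{s2} contains the facts about attractors and invariant circles that we need. Section \ref{s3} proves Theorems \ref{thm:1} and \ref{thm:2} and Corollary \ref{cor:bil}. Section \ref{s4} constructs the example of Theorem \ref{thm:3}. Classical results on twist maps are stated in Appendix \ref{a1}, and one perturbation lemma is proved in Appendix \ref{a2}.

\section{Preliminary: Birkhoff attractors and invariant circles}\label{s2}

The first lemma is classical \cite{Bi,LC}. We include its proof to fix the definition.

\begin{lem}\label{lem:att}
Let $g$ be a diffeomorphism of $\A$ which fixes both ends and has constant Jacobian $a\in(0,1)$. Suppose that some compact invariant set separates the ends. Then there is a smallest such set $B$. It is connected, has zero area, and $\A\setminus B$ has exactly two components $U^\pm$, one at each end. If $g$ maps a compact annulus $A$ bounded by two disjoint graphs into itself, then $B$ exists and $B\subset A$.
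\end{lem}

\begin{proof}
A bounded measurable invariant set has zero area. Let $C$ be compact, invariant and separating. Then $C$ is nowhere dense, and $\A\setminus C$ has no bounded component. So it has two components $V^\pm$, whose closures cover $\A$.

If $C_1$ is another such set, the open sets $V^+\cap V_1^-$ and $V^-\cap V_1^+$ are bounded and invariant, hence empty. Thus $\ol{V^\pm}=\ol{V_1^\pm}$, and $B=\ol{V^+}\cap\ol{V^-}\subset C$ does not depend on $C$. Its complement is the disjoint union of the open sets $U^\pm=\A\setminus\ol{V^\mp}$. These are connected because $V^\pm\subset U^\pm\subset\ol{V^\pm}$. The set $B$ is connected because the sphere $\A\cup\{\pm\infty\}$ is unicoherent. For the last assertion take $C=\bigcap_{n\ge0}g^n(A)$.
\end{proof}

The attractor satisfies an integral constraint which will pass to the limit.

\begin{lem}\label{lem:mean}
If $\beta^-\le\beta^+$ are continuous functions and $B_{a,c}(f)\subset Z(\beta^-,\beta^+)$, then $[\beta^-]\le c\le[\beta^+]$.
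\end{lem}

\begin{proof}
For a measurable set $E$ which differs from $\{p<0\}$ by a bounded set, put
\[
m(E)=\int_\A\big(\mathbf 1_E-\mathbf 1_{\{p<0\}}\big)\,dx\,dp .
\]
Exactness gives $m(f(E))=m(E)$. Also $m(\chi_{a,c}(E))-c=a(m(E)-c)$. The lower component $U^-$ is invariant under $f_{a,c}$, so $m(U^-)=c$. It remains to note that $\{p<\beta^-\}\subset U^-\subset\{p\le\beta^+\}$.
\end{proof}

\subsection{Invariant circles for generic potentials}

\begin{lem}\label{lem:disj}
If two distinct invariant circles of a twist map meet, both have rational rotation number.
\end{lem}

\begin{proof}
The open region between the two graphs is invariant and has finite area. So each of its components is periodic. A component lies over an open arc, and its closure meets the intersection of the graphs in one or two points. These points are periodic and lie on both circles.
\end{proof}

\begin{defn}
An invariant circle $\gamma$ of $f$ is {\sf robust} if, for every $\phi\in C^\infty(\T)$ and all small $|\eps|$, the map $f_{\eps\phi}$ has an invariant circle which tends to $\gamma$ uniformly as $\eps\to0$.
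\end{defn}

\begin{lem}\label{lem:rob}
For $w$ in a residual subset of $C^r(\T)$, all invariant circles of $f_w$ are robust.
\end{lem}

\begin{proof}
This is Fort's semicontinuity argument \cite{Fo}. Let $(O_j)$ be a countable base of open balls in $C^0(\T)$. Let $\mathcal F_j$ be the set of $w$ such that $f_w$ has an invariant circle in $\ol{O_j}$. By Proposition \ref{prop:comp}, $\mathcal F_j$ is closed, so its boundary is nowhere dense. Take $w$ outside all these boundaries, and let $\gamma$ be an invariant circle of $f_w$. Whenever $\gamma\in O_j$, the potential $w$ is interior to $\mathcal F_j$. Since such balls can be arbitrarily small, $\gamma$ is robust.
\end{proof}

\begin{lem}\label{lem:rat}
For $w$ in a residual subset of $C^r(\T)$, the map $f_w$ has no invariant circle of rational rotation number.
\end{lem}

\begin{proof}
See Appendix \ref{a2}.
\end{proof}

\section{Convergence of the Birkhoff attractors}\label{s3}

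We identify an arbitrary limit point in three steps. We find its outer boundary, then exclude holes, and finally confine it by barriers. In the first two propositions $g_n$, $B_n$ and $K$ are as in Theorem \ref{thm:2}, and $U_n^\pm$ are the components of $\A\setminus B_n$. A tilde denotes the preimage in $\R^2$, and $T(x,p)=(x+1,p)$.

\begin{prop}\label{prop:outer}
There are invariant circles $\gamma_K^-\le\gamma_K^+$ contained in $K$ such that the unbounded components of $\A\setminus K$ are $\{p<\gamma_K^-\}$ and $\{p>\gamma_K^+\}$. Every other component $W$ is an open disc. For a lift $W_0\subset\R^2$ of $W$ there are integers $m$ and $q\ge1$ with $F^q(W_0)=T^m(W_0)$.
\end{prop}

We call $m/q$ the {\sf rotation number} of $W$.

\begin{proof}
The set $K$ is an $f$-invariant continuum. It separates the ends, since a path between the ends which avoids $K$ would avoid $B_n$ for large $n$. In the sphere $\A\cup\{\pm\infty\}$, every component of the complement of a continuum is a disc. So the two unbounded components of $\A\setminus K$ are invariant open annuli, and Theorem \ref{thm:birk} applies to them. The bounded components are discs of finite total area which are permuted by $f$. Hence they are periodic.
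\end{proof}

\begin{prop}\label{prop:hole}
The rotation number of every bounded component $W$ of $\A\setminus K$ is $\rho(\gamma_K^+)$ or $\rho(\gamma_K^-)$.
\end{prop}

\begin{proof}
Choose lifts $G_n\to F$ of $g_n$ and put
\[
\Phi=T^{-m}F^q,\qquad\Phi_n=T^{-m}G_n^q .
\]
Then $\Phi(W_0)=W_0$, and $\Phi_n\to\Phi$ uniformly on horizontal strips. Take a compact connected set $D\subset W_0$ whose interior contains some point and its image under $\Phi$. For large $n$,
\begin{equation}\label{eq:ret}
D\cap\wt B_n=\emptyset,\qquad\Phi_n(D)\cap D\ne\emptyset .
\end{equation}
After passing to a subsequence, $D$ lies in $\wt U_n^+$ for all $n$, or in $\wt U_n^-$ for all $n$. The two cases are symmetric. We assume the first, suppose that $\rho(\gamma_K^+)\ne m/q$, and derive a contradiction.

\smallskip
{\it Step 1: choice of scales.} Conjugating by $(x,p)\mapsto(x,p-\gamma_K^+(x))$, we may assume that $\gamma_K^+=0$. Then $\Phi$ preserves the line $\{p=0\}$ and the half-plane above it. It has no fixed point on this line, so it moves every point of the line by at least some $3d>0$.

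Let $\pi(x,p)=x$. Call a set $Y\subset\R\times[-\eta,\eta]$ {\it small} if its diameter is at most $10\eta$. Fix $\eta>0$ such that $D\subset\{p<-\eta\}$ and
\[
\operatorname{dist}\big(\pi(Y),\pi(\Phi Y)\big)\ge2d\quad\text{for all small }Y .
\]
Choose $\mu\in(0,\eta)$ with $\Phi(\R\times\{\eta\})\subset\{p>2\mu\}$. Now fix $n$ so large that \eqref{eq:ret} holds and:
\begin{enumerate}
\item[(a)] $\pi(Y)\cap\pi(\Phi_nY)=\emptyset$ for all small $Y$;
\item[(b)] $\wt B_n\subset\{p<\mu\}$ and $\Phi_n(\R\times\{\eta\})\subset\{p>\mu\}$;
\item[(c)] for each $j\in\Z$ there is $b_j\in\wt B_n$ at distance less than $\eta/2$ from $(2j\eta,0)$.
\end{enumerate}
The set $U_n^+$ is an essential open annulus. So $\Omega=\wt U_n^+$ is connected and simply connected. It is $\Phi_n$-invariant and contains $\{p\ge\mu\}$.

\smallskip
{\it Step 2: a short crosscut which cuts off $D$.} Put $t_j=((2j+1)\eta,\eta)$. Let $\Lambda$ be the polygonal line through $\dots,b_j,t_j,b_{j+1},\dots$. It is a graph over $\R$ contained in $\R\times[-\eta,\eta]$. Since $b_j\notin\Omega$, each component of $\Lambda\cap\Omega$ is a crosscut of $\Omega$ of diameter less than $4\eta$. A crosscut divides $\Omega$ into exactly two components, one on each of its sides.

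Let $O_0$ be the component of $\Omega\setminus\Lambda$ containing $\{p>\eta\}$. It lies above $\Lambda$, so $D\cap\ol{O_0}=\emptyset$. Take a path in $\Omega$ from $\{p>\eta\}$ to $D$, and let $z$ be its last point in $\ol{O_0}$. Then $z$ belongs to a component $\ell$ of $\Lambda\cap\Omega$. A thin collar above $\ell$ is connected and meets $O_0$, so it lies in $O_0$. In particular $\ell\subset\ol{O_0}$. Hence, after $z$, the path leaves $\ell$ on the lower side and never meets $\ell$ again. The two components of $\Omega\setminus\ell$ can therefore be named $O$ and $I$, with
\[
\{p>\eta\}\subset O,\qquad D\subset I .
\]

We next join $z$ to the line $\{p=\eta\}$ by a short path $\alpha\subset\Omega$. If $z$ is not on this line, move slightly upwards into $O_0$. Then follow a path in $O_0$ until it first reaches height $\eta$. This path cannot cross $\Lambda$, so it stays in one triangle $t_{j-1}b_jt_j$, of diameter less than $3\eta$. Thus $Y=\ell\cup\alpha$ is a small connected subset of $\Omega$, and it contains a point $e$ of height $\eta$.

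\smallskip
{\it Step 3: the part cut off is displaced.} The crosscut $\Phi_n\ell$ divides $\Omega$ into $\Phi_nO$ and $\Phi_nI$.

Add to $\Phi_nY$ the upward vertical ray from $\Phi_n(e)$. The resulting connected set lies in $\Omega$ by (b), misses $\ell$ by (a), and meets $\{p>\eta\}$. Hence $\Phi_n\ell\subset O$.

Add to $Y$ the upward vertical ray from $e$. This connected set lies in $\Omega$ and misses $\Phi_n\ell$ by (a). It meets $\Phi_n(\{p>\eta\})$, which contains all sufficiently high points. Hence $\ell\subset\Phi_nO$.

The connected set $I\cup\ell$ misses $\Phi_n\ell$ by the first inclusion. It meets $\Phi_nO$ by the second, so it is contained in $\Phi_nO$. Therefore $I\cap\Phi_nI=\emptyset$. Since $D\subset I$, this contradicts \eqref{eq:ret}.
\end{proof}

\noindent{\it Proof of Theorem \ref{thm:2}:} Combine Propositions \ref{prop:outer} and \ref{prop:hole}. The last assertion holds because the rotation number of a periodic disc is rational.\qed

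\medskip
It remains to locate the two outer circles. An invariant circle with $[\gamma]>c$ may cross the line $p=c$. Where it lies below this line, $\chi_{a,c}$ pushes it upwards, so it is not itself a barrier. We absorb this effect into a potential. What is left of the dissipation then has the sign of $c-[\gamma]$.

\begin{prop}\label{prop:bar}
Let $\gamma$ be an invariant circle of $f$ with $[\gamma]>c$. Assume that $\gamma$ is robust, or that $\gamma\ge c$ everywhere. Then for $a$ close to $1$ there are continuous functions $\gamma_a$, tending uniformly to $\gamma$ as $a\to1_-$, such that
\[
f_{a,c}(\{p\le\gamma_a\})\subset\{p\le\gamma_a\}.
\]
The same holds with all inequalities reversed.
\end{prop}

\begin{proof}
If $\gamma\ge c$, take $\gamma_a=\gamma$. Suppose that $\gamma$ is robust. Approximating $\gamma-[\gamma]$ by a smooth function of mean zero, we find $\phi\in C^\infty(\T)$ with $\phi'<\gamma-c$. Put $\eps=1-a$, and let $\gamma_a$ be an invariant circle of $f_{-\eps\phi}$ with $\gamma_a\to\gamma$. Then $f$ maps $\{p\le\gamma_a\}$ onto $\{p\le\gamma_a+\eps\phi'\}$. So $f_{a,c}$ maps it onto the region on and below the graph of
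\[
c+a(\gamma_a+\eps\phi'-c)=\gamma_a-\eps(\gamma_a-c-a\phi').
\]
The last bracket tends uniformly to $\gamma-c-\phi'>0$. The reversed statement is proved in the same way.
\end{proof}

This gives a criterion for an individual map.

\begin{prop}\label{prop:crit}
Let $\gamma^-<\gamma^+$ be invariant circles of $f$ with $[\gamma^-]<c<[\gamma^+]$. Assume that $\gamma^+$ is robust or $\gamma^+\ge c$, and that $\gamma^-$ is robust or $\gamma^-\le c$. Then $B_{a,c}(f)$ exists for $a$ close to $1$. Every limit point $K$ as $a\to1_-$ satisfies
\begin{equation}\label{eq:constr}
K\subset Z(\gamma^-,\gamma^+),\qquad[\gamma_K^-]\le c\le[\gamma_K^+].
\end{equation}
If moreover $Z(\gamma^-,\gamma^+)$ is a zone of instability and $\rho(\gamma^\pm)$ are irrational, then $B_{a,c}(f)\to Z(\gamma^-,\gamma^+)$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:bar}, $f_{a,c}$ maps an annulus $Z(\gamma_a^-,\gamma_a^+)$ into itself, where $\gamma_a^\pm\to\gamma^\pm$. Lemma \ref{lem:att} gives the existence of the attractor and the inclusion in \eqref{eq:constr}. It also shows that Theorem \ref{thm:2} applies to any sequence $B_{a_n,c}\to K$ with $a_n\to1_-$. For $\dt>0$ and large $n$ we have $B_{a_n,c}\subset Z(\gamma_K^--\dt,\gamma_K^++\dt)$. Lemma \ref{lem:mean} then gives the inequalities in \eqref{eq:constr}.

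Under the last hypothesis, Lemma \ref{lem:disj} shows that $\gamma^-$ and $\gamma^+$ are the only invariant circles contained in the zone. So \eqref{eq:constr} forces $\gamma_K^\pm=\gamma^\pm$, and Theorem \ref{thm:2} gives $K=Z(\gamma^-,\gamma^+)$. The attractors stay in a compact annulus and have only one limit point, so they converge.
\end{proof}

\noindent{\it Proof of Theorem \ref{thm:1}:} Take $w$ in the intersection of the residual sets of Lemmas \ref{lem:rob} and \ref{lem:rat}. All invariant circles of $f_w$ are robust and have irrational rotation number. By Lemma \ref{lem:disj} they are disjoint, so they are ordered by their means. Write $\gamma_s$ for the circle of mean $s\in\Sigma$. For $s_1<s_2$ in $\Sigma$, Proposition \ref{prop:comp} shows that $\Sigma\cap[s_1,s_2]$ is compact and that $s\mapsto\gamma_s$ is continuous on it.

Let $\inf\Sigma<c<\sup\Sigma$. Apply Proposition \ref{prop:crit} to any $\gamma_{s_1},\gamma_{s_2}$ with $s_1<c<s_2$. It shows that the attractors exist for $a$ close to $1$ and stay in a compact set.

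If $c\notin\Sigma$, take for $s_1,s_2$ the nearest points of $\Sigma$ on the two sides of $c$. Then $Z(\gamma_{s_1},\gamma_{s_2})$ is the required zone, and Proposition \ref{prop:crit} gives (1).

In case (2), let $s_1$ and $s_2$ tend to $c$. By \eqref{eq:constr}, every limit point $K$ is contained in $\gamma_c$. Since $K$ contains an invariant circle, $K=\gamma_c$.

Finally, a subset of $\R$ has at most countably many points which are isolated on one side.\qed

\medskip
\noindent{\it Proof of Corollary \ref{cor:bil}:} The involution $R(s,p)=(s,-p)$ conjugates the billiard map $f$ to $f^{-1}$. So $-\gamma$ is an invariant circle whenever $\gamma$ is. By Lazutkin's theorem \cite{La} there is an invariant circle $\gamma_*>0$. By Proposition \ref{prop:ext}, the restriction of $f$ to $A=Z(-\gamma_*,\gamma_*)$ extends to a twist map of $\A$. The attractors lie in $A$ and do not depend on the extension.

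If an invariant circle $\gamma\subset A$ met the zero section, it would meet $-\gamma$. Lemma \ref{lem:disj} would give $\gamma\equiv0$. But then $f=f^{-1}$ on $\gamma$, so $\rho(\gamma)$ would be rational. Thus no invariant circle in $A$ meets the zero section. By Lemma \ref{lem:disj} and Proposition \ref{prop:comp}, there is a lowest positive invariant circle $\gamma^+$. Then $Z=Z(-\gamma^+,\gamma^+)$ is a zone of instability, and Proposition \ref{prop:crit} applies with $c=0$.\qed

\section{A twist map with divergent Birkhoff attractors}\label{s4}

In this section $c=0$, $\chi_a=\chi_{a,0}$ and $\eps=1-a$. We first build a twist map whose attractor is a smooth graph for every $a$ close to $1$. We then destroy these graphs along one sequence of parameters and keep them along another.

To a family of functions $u_a$ we associate
\[
W_a(x,X)=u_a(X)/a-u_a(x).
\]
If $S$ generates $f$, then $\chi_a\circ f$ sends $(x,u_a'(x))$ to $(X,u_a'(X))$ exactly when
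\begin{equation}\label{eq:inv}
\nabla(S-W_a)(x,X)=0 .
\end{equation}

\medskip
\noindent{\it Proof of Theorem \ref{thm:3}:}

{\it Step 1: an invariant circle through two saddles.} Put
\[
h(x)=x+\tfrac1{100}\sin2\pi x,\qquad v(x)=\sin^22\pi x,\qquad u=v-v\circ h^{-1}.
\]
For a smooth, positive, even function $\sigma$ on $\T$, to be chosen, let
\[
S_0(x,X)=u(X)-u(x)+\int_x^{h^{-1}(X)}\sigma(\xi)\big(X-h(\xi)\big)\,d\xi .
\]
Then $\partial_1\partial_2S_0=-\sigma(x)$, and (H1)-(H3) hold. The twist map $f_0$ generated by $S_0$ has first component
\begin{equation}\label{eq:first}
X=h(x)+\frac{p-u'(x)}{\sigma(x)} .
\end{equation}
It commutes with $(x,p)\mapsto(-x,-p)$. The graph $\Gamma$ of $u'$ is invariant, and $f_0$ acts on it by $h$. The points $z_-=(0,0)$ and $z_+=(\frac12,0)$ are hyperbolic fixed points of $\chi_a\circ f_0$ for all $a$ near $1$. When $a=1$, the circle $\Gamma$ is formed by the unstable manifold of $z_-$ and the stable manifold of $z_+$.

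Compact pieces of invariant manifolds depend smoothly on parameters. So for $a$ near $1$, on either side of $1$, these two manifolds contain the graphs of $(u_a^-)'$ over $[-\frac25,\frac25]$ and of $(u_a^+)'$ over $[\frac1{50},\frac{49}{50}]$. We normalize $u_a^-(0)=u_a^+(\frac12)=0$. The functions $u_a^\pm$ are smooth in $(a,x)$, they are even about $0$ and $\frac12$ respectively, and $u_1^\pm=u$. Let $h_a^\pm$ be the induced maps on the base, and $W_a^\pm$ the associated functions.

\smallskip
{\it Step 2: the two families agree to second order.} By \eqref{eq:inv}, $S_0-W_a^\pm$ is constant along $X=h_a^\pm(x)$. The constant is $0$, as one sees at the fixed point. Differentiating in $a$ and using \eqref{eq:inv} again, we get
\begin{equation}\label{eq:env}
(\partial_aW_a^\pm)\big(x,h_a^\pm(x)\big)=0 .
\end{equation}
At $a=1$ this says that $v^\pm=\partial_au_a^\pm|_{a=1}$ solves $v^\pm=(v^\pm-u)\circ h$. The function $v$ solves the same equation. So $v^\pm-v$ is constant along orbits of $h$ and vanishes at the fixed point, which gives $v^\pm=v$. By \eqref{eq:first},
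\begin{equation}\label{eq:hdot}
\partial_ah_a^\pm|_{a=1}=v'/\sigma .
\end{equation}

Put $y^\pm=\partial_a^2u_a^\pm|_{a=1}$. We differentiate \eqref{eq:env} in $a$ at $a=1$. Since $\partial_a^2(u_a^\pm/a)|_{a=1}=y^\pm-2(v-u)$ and $v-u=v\circ h^{-1}$, the result is
\[
y^\pm-y^\pm\circ h=\kappa,\qquad\kappa:=\frac{(v')^2}{\sigma h'}-2v .
\]
As $y^-(0)=y^+(\frac12)=0$, summing along orbits gives
\[
y^+-y^-=\sum_{n\in\Z}\kappa\circ h^n\quad\text{on }[\tfrac1{50},\tfrac25].
\]

We now choose $\sigma$ so that this sum vanishes. Both $v$ and $v'$ vanish at the hyperbolic fixed points of $h$. So the series $\sum_nv\circ h^n$ and $\sum_n((v')^2/h')\circ h^n$ define smooth $h$-invariant functions on $(0,\frac12)$. They are determined by their values on a compact fundamental domain, and the first is positive. Hence for a small constant $\dt_0>0$,
\[
\Theta:=\sum_{n\in\Z}\big(2v-\dt_0(v')^2/h'\big)\circ h^n>0\quad\text{on }(0,\tfrac12).
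\]
Take a smooth $\vartheta\ge0$, supported in $(\frac1{20},\frac15)$, with $\sum_n\vartheta\circ h^n=1$ on $(0,\frac12)$. Note that $v'>0$ on its support. Define
\[
\frac1\sigma=\dt_0+\frac{\vartheta\,\Theta\,h'}{(v')^2}\quad\text{on }[0,\tfrac12],
\]
and extend $\sigma$ evenly and periodically. Then $\sum_n\kappa\circ h^n=-\Theta+\Theta=0$. Consequently
\begin{equation}\label{eq:cubic}
u_a^+-u_a^-\ \text{ vanishes to third order at }a=1\text{, for }x\in[\tfrac1{50},\tfrac25].
\end{equation}

\smallskip
{\it Step 3: an invariant graph for every $a$ near $1$.} Let $\theta$ be smooth, equal to $0$ for $x\le0.10$ and to $1$ for $x\ge0.11$. Put $u_a=(1-\theta)u_a^-+\theta u_a^+$ on $[0,\frac12]$, and extend it to a smooth even function on $\T$. Let $W_a$ be the associated function and $J=[0.05,0.15]$.

For $x\in J$ we have $\partial_X\partial_aW_a(x,h(x))|_{a=1}=v'(x)/h'(x)>0$. So the equation $(\partial_aW_a)(x,X)=0$ has a unique smooth solution $X=h_a(x)$ near $h(x)$. By \eqref{eq:env} and \eqref{eq:cubic}, $h_a-h_a^-=O(\eps^2)$. By \eqref{eq:hdot}, $\partial_ah_a>0$ on $J$ for $a$ near $1$. Hence $(x,a)\mapsto(x,h_a(x))$ gives coordinates near the arc $\{(x,h(x)):x\in J\}$. There we define
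\[
S_1(x,h_a(x))=W_a(x,h_a(x)).
\]
This function has three properties.
\begin{itemize}
\item Since $\partial_aW_a=0$ at these points, $\nabla(S_1-W_a)=0$ along $X=h_a(x)$.
\item For $x$ near the left end of $J$ we have $W_a=W_a^-$ near $(x,h(x))$, and near the right end $W_a=W_a^+$. In both places $h_a=h_a^\pm$ and $S_1=S_0$.
\item The function $S_0-W_a^-$ vanishes with its gradient along $X=h_a^-(x)$, so it is $O(\eps^4)$ at $(x,h_a(x))$. With \eqref{eq:cubic} this gives $S_1-S_0=O(|\eps|^3)=O(|X-h(x)|^3)$.
\end{itemize}
Let $\zeta$ be a compactly supported cutoff equal to $1$ near $0$. The function $\zeta\big((X-h(x))/\dt\big)(S_1-S_0)$, extended by zero, is smooth and has $C^2$ norm $O(\dt)$. Add it to $S_0$, together with its reflection under $(x,X)\mapsto(-x,-X)$ and the diagonal integer translates of both. For small $\dt$ the result $S_2$ generates a twist map $f_2$. By \eqref{eq:inv}, for all $a$ near $1$ the graph $\Gamma_a$ of $u_a'$ is invariant under $\chi_a\circ f_2$. Near $z_-$ it is the local unstable manifold, and near $z_+$ it is the local stable manifold.

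\smallskip
{\it Step 4: the final map.} Fix $x_0=\frac18$ and parameters $a_1<a_1'<a_2<a_2'<\cdots$ close to $1$ and tending to $1$. Near $x=x_0$ the curves $X=h_a(x)$ are pairwise disjoint. Choose disjoint discs of radius less than $10^{-3}$ centered at $\omega_k=(x_0,h_{a_k'}(x_0))$. We take the $k$-th disc so small that it misses the curves of all $a_j$ and of all $a_j'$ with $j\ne k$. Choose a smooth $\beta_k$ supported in this disc with
\[
\partial_1\beta_k(\omega_k)=0,\qquad\partial_2\beta_k(\omega_k)\ne0 .
\]
If the $\beta_k$ are small enough, adding all of them and their diagonal integer translates to $S_2$ gives a $C^\infty$ function $S_3$ with $\sup\partial_1\partial_2S_3<0$.

It remains to adjust $S_3$ at infinity. Put $t=X-x$, $\bar\sigma=\int_\T\sigma$ and $Q=S_3-\bar\sigma t^2/2$. The formula for $S_0$ gives $|Q|+|\nabla Q|\le C(1+|t|)$. For any $\dt>0$ there is a compactly supported $\psi:\R\to[0,1]$, equal to $1$ on $[-1,1]$, with $|\psi'|+|\psi''|\le\dt/(1+|t|)$. Then $S=\bar\sigma t^2/2+\psi(t)Q$ satisfies
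\[
\partial_1\partial_2S=-(1-\psi)\bar\sigma+\psi\,\partial_1\partial_2S_3+O(\dt)<0
\]
for small $\dt$. Let $f$ be the twist map generated by $S$. For large $|p|$ it equals $(x+p/\bar\sigma,p)$. So all attractors $B_{a,0}(f)$ exist and lie in a fixed compact annulus.

\smallskip
{\it Step 5: divergence.} The graph $\Gamma_{a_k}$ is still invariant under $\chi_{a_k}\circ f$. Therefore
\[
B_{a_k,0}(f)=\Gamma_{a_k}\longrightarrow\Gamma .
\]
We claim that there is a neighborhood $N=\{|p-u'(x)|<\dt_1\}$ of $\Gamma$ which does not contain $B_{a_k',0}(f)$ for any large $k$.

Let $a=a_k'$ and suppose that $B_{a,0}(f)\subset N$. The attractor meets every vertical line. So there is a full orbit $(x_n,p_n)$ of $\chi_a\circ f$ in $N$ whose term of index $0$ lies over $x_0$. It satisfies $|x_{n+1}-h(x_n)|\le C\dt_1$. For small $\dt_1$, the dynamics of $h$ on $[0,\frac12]$ gives two facts. First, $x_n$ is at distance more than $10^{-3}$ from $x_0+\Z$ for $n\ne0$. So every step except the one from $0$ to $1$ is a step of $\chi_a\circ f_2$. Second, the orbit stays in a prescribed small neighborhood of $z_-$ for all very negative $n$, and of $z_+$ for all large $n$.

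By the stable manifold theorem, applied uniformly for $a$ near $1$, both tails of the orbit lie on $\Gamma_a$. Since $\Gamma_a$ is invariant under $\chi_a\circ f_2$, both $(x_0,p_0)$ and $(x_1,p_1)$ lie on $\Gamma_a$. But by the choice of $\beta_k$, the map $\chi_a\circ f$ sends $(x_0,u_a'(x_0))$ to
\[
\big(X,\ u_a'(X)+a\,\partial_2\beta_k(\omega_k)\big)\notin\Gamma_a,\qquad X=h_a(x_0).
\]
This contradiction proves the claim. Hence $B_{a,0}(f)$ has no limit.

Step 5 uses only the restriction of $f$ to $N$. Interpolating linearly between $S$ and $t^2/2$ joins $f$ to the shear $(x+p,p)$ through exact maps. So $f$ is the time-one map of a Hamiltonian isotopy. Cut off the Hamiltonian outside the compact set swept by $\ol N$. This gives a compactly supported Hamiltonian diffeomorphism $\varphi$ with $\varphi=f$ on $N$, and Step 5 applies to it.\qed

\appendix

\section{Classical results on twist maps}\label{a1}

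\begin{thm}[Birkhoff; see \cite{Ma1}]\label{thm:birk}
Let $f$ be a twist map. Let $U$ be an invariant open set homeomorphic to $\A$, with $\{p\le p_1\}\subset U\subset\{p\le p_2\}$ for some $p_1<p_2$. Then the boundary of $U$ is the graph of a Lipschitz function. The same holds at the upper end of $\A$.
\end{thm}

The Lipschitz constant of an invariant circle in a bounded band depends only on the twist and on the derivatives of the map there \cite[Chapter I]{He}. Ascoli's theorem gives the following consequence.

\begin{prop}\label{prop:comp}
Let $w_n\to w$ in $C^2(\T)$, and let $\gamma_n$ be uniformly bounded invariant circles of $f_{w_n}$. Then a subsequence converges uniformly to an invariant circle $\gamma$ of $f_w$. Along this subsequence $\rho(\gamma_n)\to\rho(\gamma)$.
\end{prop}

A sequence $(x_n)_{n\in\Z}$ is {\sf minimal} for $S$ if each of its finite segments minimizes $\sum S(x_n,x_{n+1})$ with fixed endpoints.

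\begin{prop}\label{prop:min}
The projection of any orbit on an invariant circle $\gamma$ is minimal. If it satisfies $x_{n+q}=x_n+m$, it also minimizes $\sum_{n=0}^{q-1}S(x_n,x_{n+1})$ among all sequences with this periodicity.
\end{prop}

\begin{proof}
Let $h$ be the lift of the map induced on $\gamma$, let $u$ be a primitive of $\gamma$ on $\R$, and put $Q=S(x,X)+u(x)-u(X)$. Then $\nabla Q=0$ along the Lipschitz curve $X=h(x)$, so $Q$ is constant on it. By (H2), $Q(\cdot,X)$ attains its minimum at $h^{-1}(X)$. Thus $Q$ is minimal on the curve. Both assertions follow by summing.
\end{proof}

\begin{prop}[See \cite{MF}]\label{prop:ext}
Let $f$ be a smooth exact area-preserving map with $\partial X/\partial p>0$, defined near a compact annulus bounded by two invariant graphs. Then its restriction to this annulus extends to a twist map of $\A$.
\end{prop}

The extension is obtained by prolonging $\partial_1\partial_2S$ to a negative function, invariant under $(x,X)\mapsto(x+1,X+1)$ and equal to $-1$ for large $|X-x|$, and integrating.

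\section{The proof of Lemma \ref{lem:rat}}\label{a2}

We use the standard method of destroying invariant circles by nonnegative potentials, as in \cite{Ma2}. Write $S_w(x,X)=S(x,X)+w(X)$.

\begin{lem}\label{lem:het}
Let $(y_n)$ be minimal for $S_w$, and let $\theta\ge0$ be a potential vanishing at all $y_n$. Then $(y_n)$ is minimal for $S_{w+\theta}$. Suppose also that $y_{n+1}-y_n$ is bounded, that $(z_n)$ is minimal for $S_{w+\theta}$, and that $z_n-y_n\to0$ as $n\to\pm\infty$. Then $\theta(z_0)=0$.
\end{lem}

\begin{proof}
The first assertion holds because $\theta$ does not change the action of $(y_n)$ and does not decrease any other action. For the second, let $A_N^w$ denote the action for $S_w$ on $[-N,N]$. Exchanging the endpoints of the two segments changes their actions by $o(1)$ as $N\to\infty$. By the two minimality properties,
\[
A_N^w(z)+\theta(z_0)\le A_N^{w+\theta}(z)\le A_N^{w+\theta}(y)+o(1)=A_N^w(y)+o(1)\le A_N^w(z)+o(1).\qedhere
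\]
\end{proof}

\noindent{\it Proof of Lemma \ref{lem:rat}:} Fix $m/q$ in lowest terms. Let $\mathcal F$ be the set of $w$ for which $f_w$ has an invariant circle of rotation number $m/q$. On such a circle $|X-x-m/q|\le1$, so these circles are uniformly bounded. By Proposition \ref{prop:comp}, $\mathcal F$ is closed. It suffices to show that it has empty interior.

Suppose that $w_0$ is interior to $\mathcal F$. Every closed subset of $\T$ is the zero set of a smooth nonnegative function, which can be taken arbitrarily small. We will add three such functions to $w_0$ while staying in the interior of $\mathcal F$.

Take a periodic orbit on an invariant circle of $f_{w_0}$ of rotation number $m/q$. Its projection $E_0\subset\T$ has $q$ points. Let $w_1=w_0+\theta_1$, where $\theta_1\ge0$ has zero set $E_0$. Consider any potential $w_1+\theta$ with $\theta\ge0$ vanishing on $E_0$. By Proposition \ref{prop:min}, the chosen orbit still minimizes the periodic action, and every minimizer takes its values in $E_0$. So, for such a potential, an invariant circle of rotation number $m/q$ has exactly one periodic orbit, which projects onto $E_0$. The induced map $h$ on the preimage of $E_0$ in $\R$ is the same for all these circles, since it preserves order and has rotation number $m/q$.

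Fix a component $G$ of the complement of this preimage. The map $h^q-m$ moves all points of $G$ to the right, or all to the left. We call this direction the {\it type} of the circle. Two orbits starting in $G$, on circles of the same type, are asymptotic to each other as $n\to\pm\infty$. This holds even if the potentials differ. The projection of such an orbit to $\T$, together with $E_0$, is a countable closed set.

Take a circle of rotation number $m/q$ for $w_1$, and an orbit $(y_n)$ on it with $y_0\in G$. Let $w_2=w_1+\theta_2$, where $\theta_2\ge0$ has zero set $E_1=E_0\cup\{y_n\bmod1\}$. A circle of the same type for $w_2$ would carry an orbit $(z_n)$ with $z_0\in G$ and $\theta_2(z_0)>0$. This contradicts Lemma \ref{lem:het}. So $w_2$ has a circle of the opposite type. Take an orbit $(y_n')$ on it with $y_0'\in G$.

Both $(y_n)$ and $(y_n')$ are minimal for $S_{w_2}$. Let $w_3=w_2+\theta_3$, where $\theta_3\ge0$ has zero set $E_1\cup\{y_n'\bmod1\}$. Lemma \ref{lem:het} now excludes circles of both types for $w_3$. This contradicts $w_3\in\mathcal F$.\qed

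\end{document}
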